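# Tree-independence number: two is easy, three is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every fixed k, the complexity of deciding whether a graph has tree-independence number at most k. The problem is solvable in polynomial time for k ≤ 2 and NP-complete for k ≥ 3. The cases k = 2 and k = 3 were open. The same dichotomy follows for induced matching treewidth. We also raise the inapproximability factor for constant k from 5/4 to 2 − ε.

## 1. Introduction

The *tree-independence number* tree-α(G) is the least k such that G has a tree decomposition in which no bag contains k+1 independent vertices. It was introduced by Yolov [12] and, independently, by Dallard, Milanič and Štorgel [6]. The latter asked for the complexity of deciding tree-α(G) ≤ k for fixed k ≥ 2 [6, Question 8.3].

**Previous results.** The case k = 1 is the recognition of chordal graphs. Dallard, Fomin, Golovach, Korhonen and Milanič [5] proved NP-completeness for every k ≥ 4 and explicitly left k = 2 and k = 3 open. They also gave an 8-approximation that is polynomial for fixed k, and ruled out ratios below 5/4 for such algorithms unless P = NP. Lima et al. [10] record the same two open cases for induced matching treewidth. The recent account in [11] still gives the results of [5] as the state of the art.

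**New results.**

**Theorem 1.** There is a polynomial-time algorithm that decides whether tree-α(G) ≤ 2 and, if so, outputs a witnessing tree decomposition.

**Theorem 2.** For every fixed k ≥ 3, deciding whether tree-α(G) ≤ k is NP-complete. Under the Exponential Time Hypothesis it cannot be done in time 2^{o(n)} on n-vertex graphs. Both statements also hold for path decompositions.

**Theorem 3.** For every ε > 0 there is a constant k for which it is NP-hard to distinguish tree-α(G) ≤ k from tree-α(G) ≥ (2−ε)k.

Induced matching treewidth satisfies tree-μ(G) = tree-α(L(G)²), where L(G)² is the square of the line graph. Also tree-α(G) = tree-μ(G′), where G′ is G with a pendant vertex attached to each vertex ([12], see also [5]). This gives:

**Corollary.** Deciding whether tree-μ(G) ≤ k is polynomial for k ≤ 2 and NP-complete for every fixed k ≥ 3.

**Approach and credit.** The starting point is the key idea of Binucci et al. [2] for storyplans, which are path decompositions with consistently drawn planar bags. One side of a biclique must be visible all at once, while the other side can be shown one vertex at a time. Bicliques thus turn a restriction on bags into constraints on an ordering. The underlying fact about tree decompositions goes back to [3].

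Our reductions use two bicliques to force a decomposition to sweep from one set to another. This skeleton also appears in [5]; our encodings of constraints on the sweep are new.

The algorithm rests on a converse. For k = 2, the only freedom that cannot be enumerated in polynomial time is the order of a sweep between two cliques, and such an order can be found by topological sorting. We use potential maximal cliques [4], and from [5] the device of covering an unknown set by bags of a previously computed decomposition. Listing supersets of the bags is in the spirit of the container method [1]. The exponent of our running time is large and has not been optimized.

**Notation.** N(X) and N[X] are the open and closed neighbourhoods of a vertex set X, and α(X) is the independence number of G[X]. Components are identified with their vertex sets. Two sets are *anticomplete* if they are disjoint and no edge joins them.

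For a tree decomposition (T,β), let T(X) be the set of nodes whose bags meet X. It is a subtree if X is connected. We use three standard facts:

- Pairwise intersecting subtrees of a tree have a common node (the Helly property).
- A family of subtrees with no three pairwise disjoint members can be hit by two nodes.
- Contracting edges between nested bags reduces a decomposition to at most n nodes.

## 2. Hardness

**Lemma 4.** Let L, R ⊆ V(G). Suppose G has k+1 independent vertices adjacent to all of L, and k+1 independent vertices adjacent to all of R. For each e in an index set E, let A_e ⊆ L and B_e ⊆ R be such that A_e ∪ B_e is a clique. If tree-α(G) ≤ k, then E has a linear order in which every *frame*

Φ_e = (L∩R) ∪ ⋃_{f≥e} A_f ∪ ⋃_{f≤e} B_f

satisfies α(Φ_e) ≤ k.

*Proof.* Take a witnessing decomposition. If no bag contains L, then two vertices of L have disjoint subtrees. Any bag on the path between these subtrees contains all their common neighbours, which is impossible. So some node t_L has a bag containing L. Likewise some node t_R has a bag containing R.

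Each clique A_e ∪ B_e lies in the bag of some node. Let t_e be the node of the t_L–t_R path nearest to that node. Every vertex of the clique occurs on this path, so β(t_e) contains the clique. Order E by the position of t_e from t_L to t_R, breaking ties arbitrarily. Then Φ_e ⊆ β(t_e). ∎

### Proof of Theorem 2

Membership in NP is clear for fixed k. We reduce from 3-SAT.

**An ordering problem.** The set E of *events* consists of the two literals of each variable, one event p, and two events c₁, c₂ for each clause c. For every clause put c₀ = c₃ = p. An order of E is *valid* if:

- (a) for each clause c = (ℓ₁,ℓ₂,ℓ₃) and each i ∈ {1,2,3}, at least one of ℓ_i and c_{i−1} precedes c_i;
- (b) for each variable x, at least one of x and ¬x follows p.

In a valid order the literals preceding p are consistent, by (b). By (a), the earliest of c₁, c₂, c₃ is preceded by a literal of c, and this literal precedes p. So the formula is satisfiable.

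Conversely, take a satisfying assignment. In each clause choose a true literal ℓ_i, and order c₁, c₂, c₃ cyclically starting from c_i. Different clauses share only p, so these orders can be merged. Put all true literals before the merged order and all false literals after it. The result is valid; call it the *standard order*.

**The graph.** Let A = {a_e : e∈E} and B = {b_e : e∈E}.

- A consists of two anticomplete cliques, one for the literals and one for the other events.
- B is complete except for the pairs b_x b_{¬x}.
- The edges between A and B are the pairs a_e b_e.

The *forbidden triples* are {a_{ℓ_i}, a_{c_{i−1}}, b_{c_i}} for each instance of (a), and {b_x, b_{¬x}, a_p} for each instance of (b). Each is independent.

For each forbidden triple τ, add a set Z_τ of k−2 vertices, and let Z be the union of these sets. Join every vertex of Z_τ to all of (A∪B∪Z) ∖ (τ∪Z_τ). Finally, add k+1 vertices with neighbourhood L = A∪Z and k+1 vertices with neighbourhood R = B∪Z.

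With A_e = {a_e} and B_e = {b_e}, the frames are

Φ_e = Z ∪ {a_f : f ≥ e} ∪ {b_f : f ≤ e}.

An order is valid exactly when no frame contains a forbidden triple.

**Correctness.** Suppose tree-α(G) ≤ k. Each set τ∪Z_τ is independent and has size k+1. So the order given by Lemma 4 is valid, and the formula is satisfiable.

Suppose the formula is satisfiable, and use the standard order. List the sets L∪{f} for the k+1 vertices f attached to L, then the frames, then the sets R∪{f} for the k+1 vertices attached to R. This is a path decomposition. Each such f is adjacent to the rest of its bag, and L and R lie in frames. So it suffices to bound an independent set I in a frame Φ_e.

If I meets Z_τ, then I ⊆ τ∪Z_τ and τ ⊄ I, so |I| ≤ k. Otherwise I ⊆ A∪B, with at most two vertices in each part. If |I∩B| = 2, then e is a false literal, and so Φ_e∩A is a clique. Hence |I| ≤ 3 ≤ k.

The number of vertices is linear in the number of variables plus clauses. The lower bound 2^{o(n)} follows from the sparsification lemma [9]. ∎

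### Proof of Theorem 3

Guruswami and Lee [8] proved, in particular, that for every q ≥ 2 it is NP-hard to distinguish the following two cases for a q²-uniform hypergraph.

- **Yes:** some q-colouring of the vertices uses every colour at least q−1 times in every hyperedge.
- **No:** every 2-colouring has a monochromatic hyperedge.

For each incidence x ∈ h, create vertices a_{x,h} ∈ L and b_{x,h} ∈ R. Within L, and within R, join two vertices if their hyperedges differ. Let A_x ⊆ L and B_x ⊆ R be the vertices with first index x, and join A_x completely to B_x. Add 2q² vertices with neighbourhood L and 2q² with neighbourhood R.

In the Yes case, order the hypergraph's vertices by colour and form a path decomposition as above. The frame of a vertex of colour j has independence number at most

[q² − (j−1)(q−1)] + [q² − (q−j)(q−1)] = q² + 2q − 1.

In the No case, take any order. Let x be the first vertex such that {y : y ≤ x} contains a hyperedge h. Then {y : y < x} contains no hyperedge, so {y : y ≥ x} contains a hyperedge h′. The frame Φ_x contains the independent set

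{a_{y,h′} : y∈h′} ∪ {b_{y,h} : y∈h, y≠x}.

By Lemma 4, tree-α(G) ≥ 2q²−1. The ratio of the two bounds tends to 2 as q grows. ∎

## 3. Preparations for the algorithm

From now on G = (V,E) is connected. A vertex set is *thin* if it contains no three independent vertices. A decomposition is thin if all its bags are.

Let C be a nonempty connected vertex set.

- C is *feasible* if G[N[C]] has a thin tree decomposition with a bag containing N(C).
- A *mate* of C is a nonempty connected set, anticomplete to C, in which every vertex of N(C) has a neighbour.
- C is a *block* if C = V or C has a mate.

We must decide whether the block V is feasible.

Given a linear order of C and u ∈ C, let K(u) be the component containing u of G[{w∈C : w ≤ u}]. Put Q(u) = {u} ∪ N(K(u)). The order is *good* if every Q(u) is thin.

**Lemma 5.** C is feasible if and only if it has a good order.

*Proof.* Root a witnessing decomposition at a bag containing N(C). Let top(u) be the highest node whose bag contains u, and order C by non-increasing depth of top(u). Then top(u) is the highest node of the subtree T(K(u)).

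A vertex z ∈ N(K(u)) occurs in this subtree. It lies in N(C) or comes after u, so top(z) is no deeper than top(u). Hence z ∈ β(top(u)). Thus Q(u) lies in a bag.

Conversely, let u be last in a good order, so that Q(u) = N(C)∪{u}. The components of G[C∖{u}] inherit good orders and are feasible by induction. Attach their decompositions to the bag Q(u). ∎

A set Ω is a *potential maximal clique* (PMC) if it is a maximal clique of some inclusion-minimal chordal supergraph of G on the same vertices. Bouchitté and Todinca [4] proved that this holds if and only if:

- (P1) N(D) ≠ Ω for every component D of G−Ω;
- (P2) any two nonadjacent vertices of Ω both lie in N(D) for some component D of G−Ω.

**Lemma 6.** If C is a feasible block, there is a thin PMC Ω of G with N(C) ⊊ Ω ⊆ N[C] such that every component of G[C∖Ω] is a feasible block.

*Proof.* Put S = N(C), and let G_C be G[N[C]] with S made a clique. Completing the bags of a witnessing decomposition gives a chordal supergraph of G_C whose cliques are thin in G. Inside it take a minimal chordal supergraph H of G_C, and take a tree decomposition of H whose bags are its maximal cliques.

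The subtrees T(C) and T({s}), s∈S, intersect pairwise. So some bag Ω contains S and meets C. It is thin and is a PMC of G_C.

The components of G_C−Ω are those of G[C∖Ω], and they have the same neighbourhoods in G_C and G. All other components of G−Ω have their neighbourhoods in S. If C ≠ V, the one containing a mate of C has neighbourhood exactly S. So (P1) and (P2) pass from G_C to G.

Let D be a component of G[C∖Ω]. Restricting the decomposition of H to N[D] shows that D is feasible. Choose y ∈ Ω∖N(D). By (P2), the vertex y together with the components of G−Ω adjacent to it forms a mate of D. ∎

## 4. A thin PMC is determined up to two cliques

Two distinct vertices of a set W are *W-linked* if they are adjacent or both have a neighbour in the same component of G−W.

From now on, a *clique triple* (U,A,B) consists of three disjoint, possibly empty vertex sets such that A and B are cliques. Write W = U∪A∪B. The clique triple is a *template* for Ω if:

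- (T1) U ⊆ Ω ⊆ W;
- (T2) a vertex of A lies in Ω if and only if it is W-linked to a vertex of B∖Ω, and the same holds with A and B exchanged.

There may be exponentially many thin PMCs, as in two cliques joined by a perfect matching. Polynomially many templates nevertheless suffice.

**Lemma 7.** Given G, a vertex v, and a thin tree decomposition (T,β) of G−v, one can compute in polynomial time a list of clique triples that contains a template for every thin PMC of G.

*Proof.* Fix a thin PMC Ω. We construct a template using a bounded number of guesses, each among polynomially many options. The algorithm tries all guesses and keeps every outcome that is a clique triple.

**Step 1: at most five classes.** The subtrees of the vertices of Ω∖{v} include no three pairwise disjoint ones, so two bags cover Ω∖{v}. Guess them, and let W₀ be their union together with v. Then Ω ⊆ W₀ and α(W₀) ≤ 5. In this proof, "linked" means W₀-linked.

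Guess a maximal independent subset I of W₀∖Ω, together with its partition I₁,…,I_r according to the components D₁,…,D_r of G−Ω that it meets. Here r ≤ |I| ≤ 5. By maximality, no other component of G−Ω meets W₀. Put

A_i = (W₀ ∩ N[I_i]) ∖ ⋃_{j≠i} N[I_j].

These *classes* are disjoint, and W₀∩D_i ⊆ A_i ⊆ N[D_i]. Since Ω ⊆ W₀, we have:

(∗) A vertex linked to a vertex of W₀∩D_i lies in N[D_i]. Moreover, N[D_i]∩N[D_j] ⊆ Ω for i ≠ j.

For each i, guess y_i ∈ Ω∖N(D_i), which exists by (P1). Delete from A_i all vertices linked to y_i. By (∗), these are not in D_i, so they are in Ω.

Let a ∈ A_i∩Ω be a remaining vertex. By (P2), some component of G−Ω is adjacent to both a and y_i. This component is not D_i. It meets W₀, since a is not linked to y_i. So a is linked to a vertex of W₀∩D_j for some j ≠ i.

The classes will shrink, and we always write X_i = A_i∖Ω for the current class. We have established the following invariants:

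- (I1) Ω ∖ ⋃A_i is known to the algorithm.
- (I2) A_i ⊆ N[D_i], and hence X_i ⊆ D_i.
- (I3) Every vertex of A_i∩Ω is linked to a vertex of X_j for some j ≠ i.

Once we know Y∩Ω for a set Y ⊆ A_i, we can *settle* Y. This means deleting Y from A_i, and deleting from the other classes all vertices linked to a vertex of Y∖Ω. The latter lie in Ω by (∗), so settling preserves the invariants.

If v is in a class, guess whether v ∈ Ω and settle it.

**Claim.** Let Y₁, Y₂ be anticomplete subsets of ⋃A_i. Let R be a union of classes that is disjoint from Y₁∪Y₂. Suppose every vertex of (Y₁∪Y₂)∩Ω is linked to a vertex of R∖Ω. Then from Y₁, Y₂, R one can compute in polynomial time two lists 𝓛₁, 𝓛₂ such that Y_h∩Ω ∈ 𝓛_h for at least one h ∈ {1,2}.

*Proof of the claim.* Put S_h = Y_h∩Ω. For b∈R, let L_h(b) be the set of vertices of Y_h linked to b.

- If b ∉ Ω, then L₁(b) ⊆ S₁ and L₂(b) ⊆ S₂, by (∗).
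- If b ∈ Ω, then L₁(b) ⊇ S₁ or L₂(b) ⊇ S₂. Otherwise b, a vertex of S₁ and a vertex of S₂ would be independent.

Put every L_h(b) into 𝓛_h. If no L_h(b) equals S_h, then

R∖Ω = {b∈R : |L₁(b)| < |S₁| and |L₂(b)| < |S₂|}.

In that case the numbers |S₁| and |S₂| determine R∖Ω, and hence determine S₁ = ⋃_{b∈R∖Ω} L₁(b). Add the O(n²) resulting candidates to 𝓛₁. This proves the claim.

**Step 2: each class lies in one bag.** Treat the classes in turn. For an edge tt′ of T, let Y_{t,t′} be the set of vertices of A_i that occur only in bags on the t′-side of the edge.

The sets Y_{t,t′} and Y_{t′,t} are anticomplete. By (I3), the claim applies to them with R the union of the other classes. For the analysis, orient each edge towards an end t for which Y_{t,t′}∩Ω is in its list. Some node t_i has all incident edges oriented towards it.

The sets Y_{t_i,t′}, over the neighbours t′ of t_i, partition A_i∖β(t_i). They are pairwise anticomplete, so at most five are nonempty. Guess t_i and the correct list entry for each nonempty set. Then settle A_i∖β(t_i).

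Afterwards A_i ⊆ β(t_i) for every i.

**Step 3: at most two classes.** Now, and after every later operation, guess which classes have X_i = ∅ and settle them. If at most one nonempty class remains, it is disjoint from Ω by (I3). Then Ω is known, and we output the template (Ω,∅,∅).

For a nonempty class, let F_i consist of X_i and all components of G−W₀ adjacent to X_i. Then F_i ⊆ D_i∖{v}. Every component of G[F_i] meets β(t_i), so T(F_i) is a subtree. A vertex of another class that is linked to a vertex of X_i has a neighbour in F_i.

Suppose at least three classes are nonempty. The sets F_i are pairwise anticomplete, so no bag meets three of them. By the Helly property, two of the subtrees are disjoint, say T(F₁) and T(F₂). Guess these indices, an edge of T separating the two subtrees, and their sides.

For h = 1,2, let Y_h be the set of vertices of A_h that occur only on the side of T(F_h). Then X_h ⊆ Y_h, so A_h∖Y_h ⊆ Ω. Moreover, Y₁ is anticomplete to Y₂∪F₂, and Y₂ is anticomplete to F₁.

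By (I3), the claim therefore applies with R the union of the classes other than A₁ and A₂. Guess h and Y_h∩Ω from the lists, and settle all of A_h. After at most three such rounds, at most two classes remain.

**Step 4: both classes are cliques.** Let the nonempty classes be A₁ and A₂. Guess the node t of T(F₂) nearest to t₁, and a vertex c ∈ F₂∩β(t).

Every vertex of A₁∩Ω lies in β(t₁) and has a neighbour in F₂, so it lies in β(t). Thus A₁∖β(t) is disjoint from Ω. Also A₁∩N(c) ⊆ Ω, by (∗). Settle both sets.

What remains of A₁ lies in the thin bag β(t) and is anticomplete to {c}. So it is a clique. Unless the procedure has ended as in Step 3, repeat this step with the two classes exchanged.

Output A = A₁, B = A₂ and U = Ω∖(A∪B). Condition (T1) holds. Since W = U∪A∪B is contained in W₀, linked vertices of W are also W-linked. So (I3) gives one direction of (T2). The other direction follows as in (∗), since Ω ⊆ W. ∎

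## 5. Shrinking a block to one of polynomially many

A template may still describe exponentially many blocks. We show that each feasible one can be reduced, along a sequence of thin bags, to blocks from a polynomial list.

Fix a clique triple (U,A,B) and put W = U∪A∪B. For a∈A, let M(a) be the set of vertices of B that are W-linked to a. Write M(Y) = ⋃_{a∈Y} M(a).

**Lemma 8.** From G and (U,A,B) one can compute in polynomial time a list 𝒴(U,A,B) of subsets of A with the following property.

Suppose that (U,A,B) is a template for a thin set Ω, that X = A∖Ω is nonempty, and that the component D of G−Ω containing X is a feasible block. Then there are a listed set Y ⊆ X and an enumeration a₁,…,a_m of X∖Y satisfying the following, where X₋₁ = X₀ = Y and X_i = Y∪{a₁,…,a_i}:

- (S1) The sets Λ_i = U ∪ (A∖X_{i−1}) ∪ M(X_i), for 0 ≤ i ≤ m, are thin.
- (S2) Every component of G[D∖(X∖Y)] is a feasible block whose neighbourhood lies in some Λ_i.

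*Proof.* **The list.** Define a digraph on A, with loops allowed. Put a → a′ if {a′,b,w} is independent for some b∈M(a) and w∈U. Call Y ⊆ A *closed* if:

- (C1) Y contains every a∈A for which U∪{a} is not thin;
- (C2) Y contains all out-neighbours of its vertices;
- (C3) Y contains every a∈A with M(a) ⊆ M(Y).

Applying these rules exhaustively computes the least closed superset cl(Y) in polynomial time.

The list consists of all sets cl(J∪Y₀), where J ⊆ A has at most five vertices, and Y₀ is empty or has the form

Y₀ = {a ∈ A∖N(x) : |M(a)∖M(J₀)| ≤ θ}  (1)

with x∈V, J₀ ⊆ A, |J₀| ≤ 2 and θ ∈ {0,…,n}.

**Setup.** Let Ω, X, D be as in the statement. By (T2), M(X) = B∩Ω, and

M(a) ⊄ M(X) for every a ∈ A∖X.  (2)

Together with the thinness of Ω, this shows that X is closed.

Call the components of G−W *pieces*. The union of X and the pieces adjacent to X is connected. Its neighbourhood lies in U∪(A∖X)∪M(X) = Ω, so this union is D. In particular M(X) ⊆ N(D).

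Fix a good order of D, with K(u) and Q(u) as in Lemma 5. Write X_{≤u} = {a∈X : a ≤ u}. If K(u) meets X, then, because A is a clique,

X_{≤u} ⊆ K(u) and A∖X_{≤u} ⊆ Q(u).

For such u we also have:

(†) Every b ∈ M(X_{≤u})∖Q(u) has a neighbour in a piece that contains a vertex z ∈ N(K(u)). This vertex satisfies z∈D and K(u) ⊆ K(z).

Indeed, b is linked to some a ∈ X_{≤u} but has no neighbour in K(u). So the link passes through a piece that is adjacent to a and not contained in K(u). That piece lies in D and contains a vertex z ∈ N(K(u)). Necessarily z > u, so K(u) ⊆ K(z).

Call a vertex a∈X:

- *bad* if a ∈ K(x) for some x ∈ D∖N[a];
- *cyclic* if it lies on a directed cycle or loop inside X;
- *comparable* if M(a) is comparable under inclusion with M(a′) for every a′∈X.

Steps 1–3 find a listed Y ⊆ X containing all vertices of these three kinds. Steps 4–6 show that such a Y works.

**Step 1: bad vertices.** Suppose there are any. Let a\* be the last one, and choose x ∈ D∖N[a\*] with a\* ∈ K(x). Since A is a clique, x lies in a piece.

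Put u = a\* if x ∈ Q(a\*), and u = x otherwise. In both cases x ∈ Q(u) and X_{≤a\*} ⊆ K(u).

At most two pieces meet the thin set Q(u), and they lie in D. Choose J₀ ⊆ X of size at most two containing a neighbour of each. Let

B₀ = M(X_{≤a\*}) ∖ M(J₀).

No vertex of B₀ has a neighbour in these pieces. Hence B₀ is anticomplete to {x}, and B₀ ⊆ Q(u) by (†).

*Case u = a\*.* The vertices a\* and x of Q(u) are nonadjacent, so every vertex of B₀ is adjacent to a\*. Thus M(X_{≤a\*}) ⊆ M(J₀∪{a\*}). By (C3), all bad vertices lie in cl(J₀∪{a\*}).

*Case u = x.* Here x has no neighbour in K(a\*), and hence none in X_{≤a\*}. Let a′ ∈ A∖X be nonadjacent to x. Then a′ ∈ Q(u), so a′ is adjacent to all of B₀. With (2), this gives

M(a)∖M(J₀) ⊊ M(a′)∖M(J₀) for every a ∈ X_{≤a\*}.

Let θ be the maximum of |M(a)∖M(J₀)| over a ∈ X_{≤a\*}. The set Y₀ in (1) then satisfies X_{≤a\*} ⊆ Y₀ ⊆ X.

**Step 2: cyclic vertices.** A closed set containing the bad vertices contains every directed cycle through a bad vertex. Consider the directed cycles in X with no bad vertex, counting loops as cycles.

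Let Γ be such a cycle. Let a be its last vertex in the good order, and let a⁻ → a be its arc into a. Choose b∈M(a⁻) and w∈U such that {a,b,w} is independent. We claim that

every a′ ∈ X_{≤a} that is not bad satisfies a′ → a or a⁻ → a′.

If b∈M(a′), then a′ → a. So suppose b∉M(a′).

If b∉Q(a), apply (†) with u = a to obtain z. Then a′ ∈ K(z), and a′ is not bad, so a′ is adjacent to z. This gives b∈M(a′), a contradiction.

Hence b∈Q(a). As Q(a) is thin, w∉Q(a), so w is not adjacent to a′ ∈ K(a). Thus {a′,b,w} is independent, and a⁻ → a′. This proves the claim.

Given two such cycles, apply the claim to the one whose last vertex is later. It shows that one of the two is reachable from the other. Reachability is transitive, so a single vertex of X reaches all these cycles, if any exist. Its closure contains them.

**Step 3: comparable vertices.** Their sets M(a) form a chain. By (C3), they all lie in the closure of one whose set M(a) is largest.

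Steps 1–3 select at most five vertices of X and at most one set Y₀ ⊆ X of the form (1). Let Y be the closure of their union. It is listed and contains all bad, cyclic and comparable vertices. It is contained in X because X is closed.

**Step 4: the sets Λ_i are thin.** The digraph on X∖Y is acyclic and loopless, and both X and Y are closed. So we can enumerate X∖Y in such a way that all out-neighbours of vertices of X_i lie in X_{i−1}, for every 0 ≤ i ≤ m.

Suppose Λ_i contains three independent vertices. They are not all in Ω, so one of them is some a ∈ X∖X_{i−1}. By (C1), the other two are not both in U. As A and B are cliques, these two are some b∈M(X_i) and some w∈U. Then a is an out-neighbour of a vertex of X_i, so a∈X_{i−1}. This contradiction proves (S1).

The components of G[D∖(X∖Y)] are of two kinds:

- If Y ≠ ∅, there is the union D_Y of Y and the pieces adjacent to Y. Here N(D_Y) ⊆ Λ₀ and N(D_Y)∩B = M(Y).
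- There are the pieces P adjacent to X but not to Y. If i is least with a_i ∈ N(P), then N(P) ⊆ Λ_i.

Let D′ be any of these components. We have just shown that N(D′) lies in some Λ_i, so it is thin.

**Step 5: D′ is feasible.** Restrict the good order to D′, and let K′(u), Q′(u) be the resulting sets. Then K′(u) ⊆ K(u). A vertex of N(K′(u)) that lies in K(u) cannot be in D′, so it is in X∖Y. Hence

Q′(u) ⊆ Q(u) ∪ (K(u) ∩ (X∖Y)).

Suppose Q′(u) contains three independent vertices. They are not all in Q(u), so one is some a ∈ K(u)∩(X∖Y). They are not all in N(D′), so another is some x∈D′.

Either x = u, or x > u and x has a neighbour in K(u). In both cases a ∈ K(u) ⊆ K(x). So a is bad, contradicting a∉Y. The restricted order is therefore good.

**Step 6: D′ is a block.** Let F be the component of G−N[D′] containing a fixed mate of D. Every vertex of N(D) has a neighbour in F, so N(D)∖N(D′) ⊆ F. Consequently:

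(‡) If a∈X and M(a) ⊄ N(D′), then a has a neighbour in F.

Indeed, a vertex b ∈ M(a)∖N(D′) lies in F. Every piece adjacent to b is disjoint from N[D′], so it lies in F too.

To show that F is a mate of D′, it remains to check that every a ∈ N(D′)∩(X∖Y) has a neighbour in F. If D′ = D_Y, this follows from (C3) and (‡).

Now let D′ be a piece P, and suppose a has no neighbour in F. Then A∩F = ∅, and (‡) gives M(a) = N(P)∩B. Consider any a′∈X.

- If a′∈N(P), then M(a′) ⊇ M(a).
- If a′∉N(P), then a′ has no neighbour in F, since otherwise it would belong to F. By (‡), M(a′) ⊆ M(a).

So a is comparable, contradicting a∉Y. This proves (S2). ∎

## 6. The algorithm

A *sweep* of a clique triple (U,A,B) is a nonempty sequence of subsets of U∪A∪B, all containing U, such that each vertex of A occupies a nonempty initial segment and each vertex of B occupies a nonempty final segment. The sweep *covers* a set if one of its members contains that set. The next lemma is essentially the chain graph sandwich problem [7].

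**Lemma 9.** Given a clique triple and a family 𝓕 of subsets of its union, one can find in polynomial time a sweep with thin members that covers every set in 𝓕, or decide that none exists.

*Proof.* First check that U and all sets U∪{x}, x∈A∪B, are thin. This is necessary. If it holds, any three independent vertices of U∪A∪B consist of one vertex from each of U, A and B.

Let r(a) be the last position of a∈A, and let ℓ(b) be the first position of b∈B. The requirements are then exactly:

- r(a) < ℓ(b) whenever {a,b,w} is independent for some w∈U;
- ℓ(b) ≤ r(a) whenever a and b lie in a common member of 𝓕.

This system is solvable if and only if no directed cycle of inequalities contains a strict one. In that case, topologically sorting the strong components gives a solution. ∎

### Proof of Theorem 1

Treat components separately, and order the vertices so that every initial segment is connected. Add the vertices one at a time, maintaining a thin decomposition with at most n nodes. Thin decompositions restrict to induced subgraphs, so we may reject as soon as a step fails.

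It therefore suffices to solve the problem for a connected graph G, given a vertex v and a thin decomposition of G−v.

**States.** Compute the list of Lemma 7. Let 𝓡 consist of all clique triples (U, A∖Y, B∖Y′) such that (U,A,B) is on that list,

Y ∈ 𝒴(U,A,B)∪{∅} and Y′ ∈ 𝒴(U,B,A)∪{∅}.

Let 𝒞 consist of V and all components of the graphs G−W\*, where W\* is the union of a clique triple in 𝓡. Both families have polynomial size.

**Recurrence.** Process the sets C∈𝒞 by increasing size. For each member of 𝓡, intersect its three sets with N[C], and let Θ be the union of the resulting clique triple. *Accept* C if, for some member of 𝓡:

1. N(C) ⊊ Θ;
2. every component D′ of G[C∖Θ] has already been accepted;
3. the resulting clique triple has a sweep with thin members that covers N(C), all these sets N(D′), and all edges of G[Θ].

By Lemma 9, this takes polynomial time. Answer yes if V is accepted.

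**Every accepted set is feasible.** The sweep in condition 3 is a thin path decomposition of G[Θ]. By induction each D′ is feasible. Attach its decomposition, at a bag containing N(D′), to a member of the sweep containing N(D′). The result witnesses that C is feasible. We store it after reducing it to at most n nodes.

**Every feasible block C∈𝒞 is accepted.** We use induction on |C|. Take Ω from Lemma 6, and a listed template (U,A,B) for Ω from Lemma 7.

Since N(C) ⊆ Ω, every component of G−Ω is contained in C or disjoint from N[C]. So there are two cases for the clique X = A∖Ω.

- X is nonempty and lies in a component of G[C∖Ω]. This component is a feasible block, so Lemma 8 gives Y and Λ₀,…,Λ_m.
- X is disjoint from N[C]. Then take Y = ∅ and an empty sequence of sets Λ_i.

Do the same for B∖Ω, obtaining Y′ and a possibly empty sequence Λ′₀,…,Λ′_{m′}. Consider the member (U, A∖Y, B∖Y′) of 𝓡, its set Θ, and the sequence

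Λ₀, …, Λ_m, Ω, Λ′_{m′}, …, Λ′₀.

All members of this sequence are thin subsets of Θ and contain U. By (T2), their intersections with A decrease along the sequence, and their intersections with B increase. The first member contains A∩Θ and the last contains B∩Θ. So the sequence is a sweep of the intersected clique triple.

We have N(C) ⊊ Ω ⊆ Θ, so condition 1 holds and N(C) is covered.

An edge of G[Θ] not contained in Ω has, up to symmetry, an end a_i ∈ X∖Y. Take i least. The other end lies in U, in A∖X_{i−1}, or in M(a_i). So Λ_i covers the edge.

Finally, let D′ be a component of G[C∖Θ]. Either it is a component of G[C∖Ω], or it is one of the components in (S2) for one of the two sides. In both cases D′ is a feasible block whose neighbourhood is covered by the sweep. This gives condition 3.

The set D′ is disjoint from W\* = U∪(A∖Y)∪(B∖Y′), and N(D′) ⊆ W\*. So D′ is a component of G−W\* and belongs to 𝒞. It is smaller than C, because Θ meets C. By induction it has been accepted, which gives condition 2.

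Thus V is accepted exactly when tree-α(G) ≤ 2, and in that case the algorithm has constructed a thin decomposition. ∎

## References

1. T. Abrishami, M. Chudnovsky, M. Pilipczuk, P. Rzążewski, S. Thomassé. Induced subgraphs of bounded treewidth and the container method. SODA 2021.
2. C. Binucci, E. Di Giacomo, W. J. Lenhart, G. Liotta, F. Montecchiani, M. Nöllenburg, A. Symvonis. On the complexity of the storyplan problem. arXiv:2209.00453.
3. H. L. Bodlaender, R. H. Möhring. The pathwidth and treewidth of cographs. *SIAM J. Discrete Math.* 6 (1993).
4. V. Bouchitté, I. Todinca. Treewidth and minimum fill-in: grouping the minimal separators. *SIAM J. Comput.* 31 (2001).
5. C. Dallard, F. V. Fomin, P. A. Golovach, T. Korhonen, M. Milanič. Computing tree decompositions with small independence number. ICALP 2024; arXiv:2207.09993.
6. C. Dallard, M. Milanič, K. Štorgel. Treewidth versus clique number. II. Tree-independence number. *J. Combin. Theory Ser. B* 164 (2024).
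7. S. Dantas, C. M. H. de Figueiredo, M. C. Golumbic, S. Klein, F. Maffray. The chain graph sandwich problem. *Ann. Oper. Res.* 188 (2011).
8. V. Guruswami, E. Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. *Combinatorica* 38 (2018); ECCC TR14-043.
9. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63 (2001).
10. P. T. Lima, M. Milanič, P. Muršič, K. Okrasa, P. Rzążewski, K. Štorgel. Tree decompositions meet induced matchings: beyond Max Weight Independent Set. arXiv:2402.15834.
11. V. Mitsou, P. Rzążewski, G. Stamoulis. Induced matching treewidth in classes with a forbidden structure. arXiv:2611.24432.
12. N. Yolov. Minor-matching hypertree width. SODA 2018.
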